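\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\back}{\mathsf{back}}

\title{A Short Proof That Qubit Routing on a Path Is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qubit routing asks for the fewest swaps needed to run a quantum circuit on a device in which only neighboring qubits can interact.
Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto showed that this problem is NP-hard even if the device is a path and the gates are totally ordered.
We give a short, self-contained proof of their theorem.
It is a direct reduction from feedback arc set that uses four qubits per arc, and its only calculation is a count of the inversions in a palindrome.
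The proof extends in a few lines to the variant in which the initial placement is chosen freely.
\end{abstract}

\section{Introduction}

On many quantum devices, a two-qubit gate can be applied only to qubits that are neighbors in a fixed graph.
A compiler therefore has to insert swaps that bring the operands of each gate together, and qubit routing is the problem of inserting as few as possible.
The most basic graph is a path, known as the linear nearest neighbor architecture.

Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{IKKKO} proved that qubit routing is NP-hard on a path, even if the order of the gates is completely prescribed.
They start from \textsc{Optimal Linear Arrangement} on a graph with $n$ vertices and $m$ edges, and represent each vertex by a block of $2nm+1$ qubits.
The gates are repeated at two nested levels.
The block length and the two repetition counts are balanced so that blocks re-form after every edge is processed, exchanging blocks is too expensive, and the cost of the initial rearrangement is negligible.

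This note gives a proof that needs no such balancing, because it takes its hardness from the initial rearrangement itself.
We color the qubits and use a circuit that merely forces each color to gather into an interval.
The cost of doing so is a number of inversions.
If the colors initially spell the list of arcs of a digraph, first forward and then backward, this number is a constant plus twice the size of a feedback arc set.
We obtain new proofs of the following two results of~\cite{IKKKO}.
\begin{enumerate}
\item Qubit routing is NP-hard on a path with totally ordered gates (Theorem~\ref{thm:main}).
\item The same holds when the initial placement is optimized together with the swaps (Theorem~\ref{thm:free}).
\end{enumerate}
The only outside result we use is the NP-hardness of \textsc{Feedback Arc Set}~\cite{Karp}.

\paragraph{Problem Formulation}

We follow the model of~\cite{IKKKO}.
The device is a graph $G=(V,E)$, and the logical qubits form a set $T$ of \emph{tokens}.
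A \emph{token placement} is a bijection $f\colon V\to T$, and a \emph{swap} $f\leadsto f'$ exchanges the tokens at the two ends of an edge.
The gates form a poset $P=(S,\preceq)$, and gate $s\in S$ acts on a pair $\varphi(s)$ of distinct tokens.
A swap sequence $f_0\leadsto f_1\leadsto\dots\leadsto f_\ell$ has \emph{length} $\ell$.
It is \emph{feasible} if each gate $s$ can be given a time $i(s)\in\{0,\dots,\ell\}$ so that the two tokens of $\varphi(s)$ are adjacent in $f_{i(s)}$, and $i(s)\le i(s')$ whenever $s\preceq s'$.

\begin{mdframed}
\noindent
\textsc{Qubit Routing}
\begin{description}
\item[Input.] $G$, $T$, $P$, and $\varphi$ as above, and a token placement $f_0$.
\item[Question.] Among the feasible swap sequences that start at $f_0$, find a shortest one.
\end{description}
\end{mdframed}

\paragraph{Related Work}

The closest earlier work is the proof in~\cite[Section~2]{IKKKO}, and we keep one idea from it: a group of tokens can be forced into an interval by requesting its consecutive pairs many times.
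Hardness has also been shown for other device graphs~\cite{Zhu} and for commuting gates~\cite{SW}.
If a gate may involve any number of tokens, one obtains crossing minimization in storyline drawings, whose hardness was noted by Kostitsyna et al.~\cite{Storyline}.

Gathering the equal letters of a word by adjacent exchanges is a classical problem, called \textsc{Grouping by Swapping}~\cite[Problem~SR21]{GJ}; see also~\cite{WR}.
Its NP-completeness, by a reduction from feedback arc set, is credited there to an unpublished manuscript of Howell, which we have not seen.
The same problem can be viewed as one-sided crossing minimization for a forest of stars.
Eades and Wormald~\cite{EW} proved one-sided crossing minimization NP-hard, also from feedback arc set, and Mu\~noz, Unger, and Vr\v{t}o~\cite{MUV} did so for forests of stars.
Canceling unwanted comparisons by pairing an order with its reverse goes back to McGarvey~\cite{McG}.
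Thus we claim no novelty for the hardness of grouping.
Our contribution is to observe that it gives the theorem of~\cite{IKKKO} almost at once, and to make the whole reduction explicit and short.
None of the results in these two paragraphs is assumed in our proofs.

\section{Hardness: Paths and Chains}\label{sec:main}

\begin{theorem}[Ito et al.~\cite{IKKKO}]\label{thm:main}
\textsc{Qubit Routing} remains NP-hard on instances whose graph $G$ is a path and whose poset $P$ is a chain.
\end{theorem}

When $P$ is a chain, the gates are just a list $Q$ of token pairs.
We say that a swap sequence \emph{realizes} $Q$ if it is feasible for this list, and that a single placement \emph{realizes} $Q$ if all pairs of $Q$ are adjacent in it.
We write $\circ$ for the concatenation of lists and $Q^h$ for the concatenation of $h$ copies of $Q$.

An \emph{ordering} of a digraph $H$ is a bijection $g\colon V(H)\to\{1,\dots,|V(H)|\}$.
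An arc $(u,v)$ is \emph{backward} if $g(u)>g(v)$, and $\back(g)$ denotes the number of backward arcs.
Our starting point is the following NP-hard problem~\cite{Karp}.

\begin{mdframed}
\noindent
\textsc{Feedback Arc Set}
\begin{description}
\item[Input.] A loopless digraph $H$ and a positive integer $k$.
\item[Question.] Does $H$ have an ordering $g$ with $\back(g)\le k$?
\end{description}
\end{mdframed}

This is equivalent to asking for at most $k$ arcs whose deletion makes $H$ acyclic, since a digraph is acyclic exactly when it has an ordering without backward arcs.

Let $(u_1,v_1),\dots,(u_m,v_m)$ be the arcs of $H$.
We may assume that $k<m$ and that $H$ has no isolated vertices.
Write down the arcs from first to last and then from last to first, always with the tail before the head.
This gives a word of length $4m$ over $V(H)$:
\[
w \;=\; u_1v_1\;\,u_2v_2\,\cdots\,u_mv_m\;\;\,u_mv_m\,\cdots\,u_2v_2\;\,u_1v_1 .
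\]
Let $N$ be half the number of pairs of positions of $w$ that carry different letters, and set
\[
L := N-m+2k .
\]
Here $N$ is an integer because every letter occurs an even number of times.
Also $N\ge m$, because the $2m$ displayed pairs $u_iv_i$ are among those counted, and so $L>0$.

The instance of \textsc{Qubit Routing} is as follows.
\begin{itemize}
\item The graph $G$ is the path with vertices $1,2,\dots,4m$ from left to right. The tokens are also $1,2,\dots,4m$, and $f_0$ is the identity. We call the letter $w_t$ the \emph{color} of token $t$.
\item For each color, with tokens $t_1<t_2<\dots<t_r$, form the pairs $\{t_1,t_2\},\{t_2,t_3\},\dots,\{t_{r-1},t_r\}$. Let $Q$ list all these pairs in any order. The chain of gates is $Q^{L+1}$.
\end{itemize}
Since $L=O(m^2)$, the instance has $O(m^3)$ gates and can be built in polynomial time.
Theorem~\ref{thm:main} therefore follows from the next statement.

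\begin{proposition}\label{prop:main}
Some swap sequence of length at most $L$ from $f_0$ realizes $Q^{L+1}$ if and only if $H$ has an ordering $g$ with $\back(g)\le k$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:main}}

Given an ordering $g$, an \emph{inversion} of a word $x$ over $V(H)$ is a pair of positions $s<t$ with $g(x_s)>g(x_t)$.
Let $\inv_g(x)$ be the number of inversions.
Exchanging two different neighboring letters lowers this number by one if they formed an inversion, and raises it by one otherwise.

\begin{lemma}\label{lem:count}
Every ordering $g$ satisfies $\inv_g(w)=N-m+2\,\back(g)$.
In particular, $\inv_g(w)\le L$ if and only if $\back(g)\le k$.
\end{lemma}

\begin{proof}
Consider the palindrome
\[
p \;=\; u_1v_1\,\cdots\,u_mv_m\;\;\,v_mu_m\,\cdots\,v_1u_1 .
\]
It is a rearrangement of $w$, so it has $2N$ pairs of positions with different letters.
The mirror image of such a pair carries the same two letters in the opposite order.
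Hence exactly half of these pairs are inversions, and $\inv_g(p)=N$.

We obtain $w$ from $p$ by changing $v_iu_i$ to $u_iv_i$ in the second half, once for each $i$.
This adds one inversion if the arc $(u_i,v_i)$ is backward, and removes one otherwise.
Thus $\inv_g(w)=N+\back(g)-(m-\back(g))$.
\end{proof}

\subsubsection*{Sufficiency (``if'' part)}

Let $\back(g)\le k$, so that $\inv_g(w)\le L$ by Lemma~\ref{lem:count}.
In $f_0$, the colors along the path spell $w$.
Run bubble sort: while the colors of two neighboring tokens form an inversion, swap these tokens.
Each swap removes one inversion, so the process stops after at most $L$ swaps.
The colors are then sorted according to $g$, and each color occupies an interval.
Tokens of the same color were never swapped with each other, so they still appear in increasing order.
Hence the last placement realizes $Q$, and all gates of $Q^{L+1}$ can be performed there.

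\subsubsection*{Necessity (``only if'' part)}

The repetition serves only to make all pairs of $Q$ adjacent at the same time.

\begin{lemma}\label{lem:repeat}
Let $R$ be a nonempty list of token pairs.
A swap sequence of length at most $L$ that realizes $R^{L+1}$ contains a placement that realizes $R$.
\end{lemma}

\begin{proof}
The $L+1$ copies of $R$ are performed one after another, and there are at most $L$ swaps.
So some copy has no swap between its first and last gates, and it is performed entirely in one placement.
\end{proof}

Take a swap sequence of length at most $L$ from $f_0$ that realizes $Q^{L+1}$.
By Lemma~\ref{lem:repeat}, it contains a placement $f$ that realizes $Q$.
In $f$, the tokens of each color occupy a connected part of the path, that is, an interval.
Let $g$ order the colors as their intervals appear from left to right.

If $s<t$ is an inversion of $w$ with respect to $g$, then token $s$ is to the left of token $t$ in $f_0$ and to its right in $f$.
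A swap changes the relative order of only one pair of tokens, so $\inv_g(w)\le L$.
Lemma~\ref{lem:count} now gives $\back(g)\le k$.
This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.
\qed

\section{Hardness: Free Initial Placement}

The reduction of~\cite{IKKKO} works for every initial placement, so it also shows hardness when that placement is part of the solution.
Our reduction uses a specific $f_0$, but the circuit itself can enforce it.

\begin{theorem}[Ito et al.~\cite{IKKKO}]\label{thm:free}
Finding a shortest feasible swap sequence over all initial placements is NP-hard, even if $G$ is a path and $P$ is a chain.
\end{theorem}

\begin{proof}
Keep the notation of Section~\ref{sec:main}, let $Q_0=(\{1,2\},\{2,3\},\dots,\{4m-1,4m\})$, and use the chain of gates $Q_0^{L+1}\circ Q^{L+1}$.
The only placements that realize $Q_0$ are $f_0$ and its mirror image.

A swap sequence from $f_0$ that realizes $Q^{L+1}$ also realizes the new chain.
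Conversely, take a swap sequence of length at most $L$, from any placement, that realizes the new chain.
Apply Lemma~\ref{lem:repeat} to the part that ends with the last gate of $Q_0^{L+1}$.
It shows that this part contains $f_0$ or its mirror image.
Discard everything before that placement, and reflect the path if necessary.
The result is a swap sequence of length at most $L$ from $f_0$ that realizes $Q^{L+1}$.
By Proposition~\ref{prop:main}, the new optimum is at most $L$ if and only if $(H,k)$ is a yes-instance.
\end{proof}

\section{Concluding Remarks}

The proof of Theorem~\ref{thm:main} shows slightly more than stated.
In our instances, every token interacts with at most two other tokens, and the interacting pairs form a disjoint union of paths.
Routing is therefore hard even for circuits that would need no swap at all from a suitable initial placement.
For comparison, a polynomial-time algorithm is given in~\cite{IKKKO} for the case where $G$ is a path and no two gates share a token.

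The reduction leaves two matters untouched.
It repeats each gate many times, so it says nothing about circuits with a bounded number of gates per qubit.
Also, the additive term $N-m$ in Lemma~\ref{lem:count} can be quadratic in $m$, so it does not rule out a polynomial-time approximation scheme.

\end{document}
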